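\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\newcommand{\kk}{\mf{k}}
\newcommand{\h}{\mf{h}}
\newcommand{\g}{\mf{g}}
\newcommand{\m}{\mf{m}}
\newcommand{\an}{\mf{an}}
\newcommand{\so}{\mf{so}}
\newcommand{\U}{\on{U}}
\newcommand{\SO}{\on{SO}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Pf}{\on{Pf}}
\newcommand{\diag}{\on{diag}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\Eul}{\mathcal{E}}

\begin{document}

\title[Ginzburg-Weinstein maps for the classical groups]
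{Ginzburg-Weinstein maps and the Gelfand-Zeitlin systems of the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alekseev and Meinrenken proved the conjecture of Flaschka and Ratiu that a
canonical Ginzburg-Weinstein diffeomorphism $\mf{u}(n)^*\to\U(n)^*$
intertwines the linear and nonlinear Gelfand-Zeitlin systems. We study the
remaining classical groups.

Although $\SO(n-1)$ is not a Poisson Lie subgroup of $\SO(n)$, the dual group
$\SO(n)^*$ turns out to carry an explicit, complete Gelfand-Zeitlin system.
Exactly one normalized Ginzburg-Weinstein diffeomorphism identifies it with the
system of Guillemin-Sternberg on $\so(n)^*$. Existence, in both the unitary and
the orthogonal case, follows from a linearization theorem for an arbitrary chain
of coisotropic subgroups of an arbitrary compact Lie group. For $\Sp(n)$ with
$n\ge3$ the analogous statement is false: Harada's Gelfand-Zeitlin system has no
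semi-algebraic nonlinear counterpart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

Let $K$ be a compact connected Lie group with its standard Poisson structure.
Ginzburg and Weinstein \cite{GW} showed that the dual Poisson Lie group $K^*$ is
isomorphic, as a Poisson manifold, to $\kk^*$. For $K=\U(n)$ both spaces carry
Gelfand-Zeitlin integrable systems, due to Guillemin-Sternberg \cite{GS} and
Flaschka-Ratiu \cite{FR}. Confirming a conjecture of Flaschka-Ratiu,
Alekseev and Meinrenken \cite{AM} found a canonical Ginzburg-Weinstein
diffeomorphism which takes one system to the other. For $\SO(n)$ and $\Sp(n)$
their method reaches only incomplete systems, and gives no uniqueness
\cite[\S5.4]{AM}. In this paper we prove the full statement for $\SO(n)$, and
disprove it for $\Sp(n)$, $n\ge 3$.

We begin with the orthogonal case, where the two systems can be described by
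linear algebra. Write $X^{(k)}$ for the upper left $k\times k$ corner of a
matrix $X$, and put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every
$Y\in\so(k)$ is $\SO(k)$-conjugate to a unique \emph{normal form}. This is a
block diagonal matrix with blocks $y_1J,\ldots,y_rJ$, $r=\lfloor k/2\rfloor$,
followed by a zero if $k$ is odd. Here $y_1\ge\cdots\ge y_{r-1}\ge|y_r|$, and
$y_r\ge0$ if $k$ is odd. For even $k$ the Pfaffian of $Y$ is $y_1\cdots y_r$.
For $X\in\so(n)$ and $2\le k\le n$, let $\lambda^{(k)}_j(X)$ be the numbers
$y_j$ belonging to $X^{(k)}$. They form the \emph{Gelfand-Zeitlin map}
$\lambda$, which takes values in the cone $\mf{C}(n)$ given by
\begin{equation}\label{eq:cone}
\lambda^{(k)}_j\ge|\lambda^{(k-1)}_j|,\qquad
\lambda^{(k-1)}_j\ge|\lambda^{(k)}_{j+1}|
\end{equation}
(for all indices for which both sides are defined). Let $\mf{C}_0(n)$ be the
interior of this cone, and $\so(n)_0=\lambda^{-1}(\mf{C}_0(n))$. The maximal
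torus $T(k)\subset\SO(k)$ centralizing the normal forms acts on $\so(n)_0$ by
\begin{equation}\label{eq:bullet}
t\bullet X=\Ad_{gtg^{-1}}X,
\end{equation}
where $g\in\SO(k)$ is such that $\Ad_{g^{-1}}X^{(k)}$ is in normal form. These
actions commute, and give an action of the \emph{Gelfand-Zeitlin torus}
$\TT=T(2)\times\cdots\times T(n-1)$. If $\so(n)$ is identified with its dual by
$-\frac12\on{tr}(XY)$, the action is Hamiltonian and is generated by the
$\lambda^{(k)}_j$ \cite{GS}.

To describe $\SO(n)^*$, put $f_k=(e_k+ie_{k-1})/\sqrt2$, and consider the
unitary basis
\[ f_n,\ f_{n-2},\ \ldots,\ (e_1),\ \ldots,\ \ol{f}_{n-2},\ \ol{f}_n \]
of $\C^n$, in which $e_1$ occurs only for odd $n$. Then $\SO(n)^*$ consists of
the $b\in\SO(n,\C)$ that are upper triangular with positive diagonal entries
in this basis. Corners of matrices will still refer to the standard basis
$e_1,\ldots,e_n$. The equation $E(X)E(X)^*=\exp(iX)$ defines a diffeomorphism
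$E\colon\so(n)\to\SO(n)^*$. For $b\in\SO(n)^*$ and $2\le k\le n$, let
\begin{equation}\label{eq:Mk}
\begin{array}{lll}
P_k=b^{(k)}(b^{(k)})^*, & M_k=P_k & \text{if $n-k$ is even},\\[3pt]
P_k=b^{(k+1)}(b^{(k+1)})^*,\quad & M_k=P_k\diag(1,\ldots,1,-1)\quad
& \text{if $n-k$ is odd}.
\end{array}
\end{equation}
The matrix $M_k$ has real spectrum. Define
$\mu^{(k)}_1(b),\ldots,\mu^{(k)}_{\lfloor k/2\rfloor}(b)$ as the logarithms of
its $\lfloor k/2\rfloor$ largest eigenvalues, in decreasing order. If $k$ is
even, multiply the last of these by the sign of $\Pf(\on{Im}P_k^{(k)})$. We
call $\mu=(\mu^{(k)}_j)$ the \emph{nonlinear Gelfand-Zeitlin map}. Its rows
with $n-k$ even make up the partial system of \cite{AM}.

\begin{theorem}\label{th:system}
The map $\mu$ takes values in $\mf{C}(n)$. On the open dense subset
$\mu^{-1}(\mf{C}_0(n))$ of $\SO(n)^*$, its components Poisson commute and
generate a free action of $\TT$, whose orbits are the fibers of $\mu$.
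\end{theorem}

A formula for this action is given in Lemma \ref{lem:thimm}. The role played
for $\U(n)$ by complex conjugation is taken here by the anti-Poisson involutions
\[ s(X)=-DXD,\qquad s(b)=D\ol{b}D,\qquad D=\diag(1,-1,1,-1,\ldots).\]

\begin{theorem}\label{th:main}
There exists one and only one continuous map $\gamma\colon\so(n)\to\SO(n)^*$
such that
\begin{enumerate}
\item[(a)] $\mu\circ\gamma=\lambda$,
\item[(b)] $\gamma$ is $\TT$-equivariant on $\so(n)_0$,
\item[(c)] $\gamma\circ s=s\circ\gamma$,
\item[(d)] $\gamma(X)\gamma(X)^*=I+iX+o(|X|)$ as $X\to0$.
\end{enumerate}
This map is a real-analytic Poisson diffeomorphism, and it is the only Poisson
diffeomorphism satisfying {\rm(a), (c), (d)}. It has the form
$\gamma(X)=E(\Ad_{\psi(X)}X)$ with $\psi\colon\so(n)\to\SO(n)$ real-analytic,
$\psi(0)=I$. For even $n-k$, one has $\gamma(X)^{(k)}=\gamma(X^{(k)})$.
\end{theorem}

\emph{Example.} The group $\SO(3)^*$ is hyperbolic space
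$\{(u,v,y)\,|\,y>0\}$. In suitable coordinates, $\mu^{(3)}$ is twice the
distance from $(0,0,1)$, and $\mu^{(2)}$ is twice the signed distance from the
plane $v=0$. Write $X=2x$, with coordinates $x_1,x_2,x_3$ on $\so(3)$ for which
$x\mapsto E(2x)$ is tangent at $0$ to $(x_1,x_2,1+x_3)$. With $r=|x|$, a direct
computation gives
\[ u=\frac{\kappa x_1}{\cosh x_2},\quad y=\frac{\cosh r+\kappa x_3}{\cosh^2x_2},
\quad v=y\sinh x_2,\quad \kappa^2=\frac{\cosh^2r-\cosh^2x_2}{r^2-x_2^2},\]
with $\kappa>0$, as the formula for $\gamma$.
\medskip

The reason for these results is that the subgroups $\SO(k)\subset\SO(n)$ are
all \emph{coisotropic}, although only half of them are Poisson Lie subgroups.
Recall that a closed connected subgroup $H\subset K$ is coisotropic if the
annihilator $\h^\perp$ of its Lie algebra is a subalgebra of the Lie algebra of
$K^*$. The corresponding connected subgroup $H^\perp\subset K^*$ has a Poisson
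quotient
\[ Q_H=H^\perp\backslash K^*,\]
which in general is not a group. We identify Lie algebras with their duals by
the invariant inner product used to define $K^*$. The map $E$ is defined for
any $K$ (see Section \ref{subsec:PL}), and induces maps $e_H\colon\h\to Q_H$.

\begin{theorem}\label{th:chain}
Let $K$ be any compact connected Lie group with its standard Poisson structure,
and let $H_1\subset\cdots\subset H_m=K$ be closed connected coisotropic
subgroups. Then the maps $e_{H_j}$ are diffeomorphisms, and there are
real-analytic maps $\psi_j\colon\h_j\to H_j$, $\psi_j(0)=1$, with the following
properties.
\begin{enumerate}
\item[(a)] The maps $\gamma_j(\nu)=e_{H_j}(\Ad_{\psi_j(\nu)}\nu)$ are Poisson
diffeomorphisms, and commute with the natural projections:
\[\begin{CD}
\kk @>>> \h_{m-1} @>>> \cdots @>>> \h_1\\
@VV{\gamma_m}V @VV{\gamma_{m-1}}V @. @VV{\gamma_1}V\\
K^* @>>> Q_{H_{m-1}} @>>> \cdots @>>> Q_{H_1}
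\end{CD}\]
\item[(b)] The map $\gamma_m$ intertwines the linear and nonlinear Thimm maps
of the chain, and the torus actions they generate (Section \ref{subsec:thimm}).
\item[(c)] Given a real structure (Section \ref{subsec:PL}) preserving all
$H_j$, the $\gamma_j$ can be chosen to commute with it.
\end{enumerate}
\end{theorem}

The chain $\U(1)\subset\cdots\subset\U(n)$ gives back the diffeomorphism of
\cite{AM}. The assumption that the subgroups be nested cannot be dropped
(Remark \ref{rem:nested}).

Finally, let $K=\Sp(n)$, and view $\mf{sp}(n)$ as the skew-Hermitian
quaternionic matrices. For the usual choice of $K^*$, the groups
\begin{equation}\label{eq:spchain}
\Sp(k)\times\U(1)^{n-k},\qquad 0\le k\le n,
\end{equation}
form a chain of Poisson Lie subgroups, to which Theorem \ref{th:chain} applies.
Harada \cite{Ha} extended its Thimm system to a complete integrable system. In
polynomial form, this is the map $\Theta\colon\mf{sp}(n)\to\R^{n(n+1)}$ whose
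components are the $i$-components of the diagonal entries $X_{kk}$, together
with
\[ c_{k,m}=\on{tr}\big((X^{(k)})^{2m}\big)\quad(1\le m\le k),\qquad
f_{k,m}=\big((X^{(k)})^{2m}\big)_{kk}\quad(1\le m<k).\]
For $\U(n)$, the canonical map $\gamma$ takes the coefficients of the
characteristic polynomials of all corners to a system of polynomial functions
on $\U(n)^*$, up to a smooth change of coordinates on the base. Nothing of this
kind is possible for $\Theta$, whichever nonlinear system one tries.

\begin{theorem}\label{th:sp}
Let $n\ge3$, and let $\gamma\colon\mf{sp}(n)\to\Sp(n)^*$ be any
$C^1$-diffeomorphism intertwining the Thimm maps of the chain
\eqref{eq:spchain}. Then there is no semi-algebraic $C^1$-map
$F\colon\Sp(n)^*\to\R^N$ such that
\[ F\circ\gamma=\varphi\circ\Theta\]
for a $C^1$-immersion $\varphi$ of a neighborhood of the image of $\Theta$ into
$\R^N$.
\end{theorem}

The groups $\Sp(1)$ and $\Sp(2)$ are locally isomorphic to $\SO(3)$ and
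$\SO(5)$, so that Theorem \ref{th:main} provides complete systems for them.
Theorem \ref{th:sp} concerns Harada's system only, and we make no claim about
other complete systems on $\mf{sp}(n)$. By Kr\"amer's classification \cite{Kr},
a simple compact group has a proper multiplicity-free subgroup only if it is
locally isomorphic to some $\on{SU}(n)$ or $\SO(n)$. Thus \cite{AM} and Theorem
\ref{th:main} together cover every simple group for which a chain of subgroups
can produce a complete system.
\medskip

\emph{Remarks.} 1. For chains of Poisson Lie subgroups, Theorem \ref{th:chain}
is due to Alekseev-Meinrenken \cite{AM}; see \cite{AM2} for a local version for
coboundary Poisson Lie groups. We use their scaling and Moser arguments, and the
2-form of \cite{Al,AMW}. Later work on $\U(n)$ includes Xu's explicit
Ginzburg-Weinstein map \cite{Xu}, based on Boalch's construction by Stokes
matrices \cite{Bo}, and the tropical limit of \cite{ALL}.

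2. The idea of placing a symmetric pair between $\so(k-2)$ and $\so(k)$ comes
from quantum groups. Kolb and Stephens \cite{KS} used coideal subalgebras in
this way to obtain Gelfand-Zeitlin bases for $U_q(\so(2N))$; see also
\cite{Wa}. Theorem \ref{th:system} may be viewed as a classical counterpart.
Quotients of the type $Q_H$ appear as semiclassical limits of coideal
subalgebras in \cite{CG,So}.

\section{Uniqueness of the map $\gamma$}\label{sec:unique}

Uniqueness rests on the structure of the fibers of $\lambda$. This is
essentially contained in \cite{GS}, and we recall the short argument.

\begin{proposition}\label{prop:fibers}
The set $\so(n)_0$ is open and dense. The torus $\TT$ acts freely on it, with
the fibers of $\lambda$ as its orbits. Moreover $\lambda\circ s=\lambda$, and
$s(t\bullet X)=t^{-1}\bullet s(X)$.
\end{proposition}

\begin{proof}
By induction on $n$, it suffices to consider the matrices with a given corner
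$Y=X^{(n-1)}\in\so(n-1)_0$. We may take $Y$ in normal form, with parameters
$y_j$. Split the last column of $X$ into vectors $u_j\in\R^2$, one for each
block of $Y$. If $n$ is even, there is a further entry $u_0\in\R$; otherwise put
$u_0=0$. Then
\[ \frac{\det(z-X)}{z\det(z-Y)}
=1+\sum_j\frac{|u_j|^2}{z^2+y_j^2}+\frac{u_0^2}{z^2},\]
and $\Pf X=u_0\prod_jy_j$ for even $n$. Hence $\lambda^{(n)}$ and the numbers
$|u_j|^2,u_0$ determine each other. Taking residues, one sees that the values of
$\lambda^{(n)}$ satisfying \eqref{eq:cone} strictly are all attained, and have
all $u_j\ne0$. Since $T(n-1)$ rotates the $u_j$ independently, it acts freely
and transitively on the set of $X$ with given $Y$ and such $\lambda^{(n)}$.

The complement of $\so(n)_0$ is the set where, for some $k$, the polynomials
$\prod_j(w+(\lambda_j^{(k)})^2)$ and $\prod_j(w+(\lambda_j^{(k-1)})^2)$ have a
common root. It is thus a proper algebraic subset, and $\so(n)_0$ is dense.
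Finally, $s$ fixes each normal form, while conjugation by $D$ preserves
$\SO(k)$ and inverts $T(k)$. This gives the last two claims.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $F\colon\so(n)\to\so(n)$ be continuous, with $\lambda\circ F=\lambda$ and
$F(X)=X+o(|X|)$. If $F$ commutes with $s$, and with the $\TT$-action on
$\so(n)_0$, then $F$ is the identity.
\end{lemma}

\begin{proof}
On $\so(n)_0$ we have $F(X)=t(X)\bullet X$, for a continuous $\TT$-valued
function $t$ which is constant on the fibers of $\lambda$. In particular
$t(sX)=t(X)$, so that
\[ t(X)\bullet sX=F(sX)=sF(X)=t(X)^{-1}\bullet sX.\]
Thus $t^2=1$, and $t$ is locally constant. It is therefore constant along rays,
whence $F(X)=u^{-1}F(uX)$ for $u>0$. Letting $u\to0$ gives $F(X)=X$ on
$\so(n)_0$, and hence everywhere.
\end{proof}

\section{Poisson-geometric techniques}\label{sec:tools}

In Sections \ref{sec:tools} and \ref{sec:GW}, all maps and tensors are
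real-analytic. For an action of a Lie group on $M$, the generating vector field
of $\xi$ is $\xi_M(x)=\frac{\p}{\p u}|_{u=0}\exp(-u\xi).x$. On a Poisson
manifold we write $v_f=\pi^\sharp\dd f$ and $\{f,g\}=v_f(g)$.

\subsection{Twists}
Let $H$ be a compact connected Lie group, and $B$ an invariant inner product on
$\h$. Put $\ell_\xi=B(\cdot,\xi)$. The linear Poisson structure $\pi_0$ on $\h$
is given by $\pi_0^\sharp\dd\ell_\xi=\xi_\h$. Its leaves are the adjoint orbits,
with symplectic forms $\omega$ determined by $\iota(\xi_\h)\omega=\dd\ell_\xi$.
Let $m_t$ denote multiplication by $t$ on $\h$, and $\Eul$ the Euler vector
field.

A \emph{twist} is a diffeomorphism of $\h$ of the form
$\nu\mapsto\Ad_{\psi(\nu)}\nu$, where $\psi\colon\h\to H$ satisfies
$\psi(0)=1$. Twists are closed under composition, preserve each orbit, and are
tangent to the identity at $0$.

Suppose $a_t$ is a family of 1-forms on $\h$ vanishing at $0$. Then the flow
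$F_t$ of $\pi_0^\sharp a_t$ exists globally, since the orbits are compact, and
it consists of twists. Indeed, regarding $a_t$ as a map $\h\to\h$, one obtains
$\psi_t$ by solving $(\p_t\psi_t)\psi_t^{-1}=-a_t\circ F_t$ with $\psi_0=1$.

In this Section, $s$ denotes a linear isometric anti-Poisson involution of $\h$.

\subsection{Moser's method}
The following is a version of a result from \cite[\S3]{AM}.

\begin{proposition}\label{prop:moser}
Let $\beta$ be a 1-form on $\h$ vanishing at $0$, and $\sigma=\dd\beta$.
Suppose that $\xi\mapsto\dd\ell_\xi+\iota(\xi_\h)\sigma$ is an isomorphism
$\h\to T_\nu^*\h$ for every $\nu$, and define $\pi_\sigma$ by
\begin{equation}\label{eq:gauge}
\pi_\sigma^\sharp\big(\dd\ell_\xi+\iota(\xi_\h)\sigma\big)=\xi_\h.
\end{equation}
Then there is a twist $F$ with $F_*\pi_0=\pi_\sigma$. If $s^*\beta=-\beta$, one
can choose $F$ to commute with $s$.
\end{proposition}

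\begin{proof}
The forms $\beta_t=t^{-1}m_t^*\beta$ extend analytically to $t=0$, with
$\beta_0=0$, and they vanish at the origin. Put $\sigma_t=\dd\beta_t$. Since
\[ m_t^*\big(\dd\ell_\xi+\iota(\xi_\h)\sigma\big)
=t\big(\dd\ell_\xi+\iota(\xi_\h)\sigma_t\big),\]
the hypothesis holds for every $\sigma_t$. The leaves of $\pi_{\sigma_t}$ are
the orbits, with symplectic forms $\omega+\sigma_t$. The vector field
$v_t=-\pi_{\sigma_t}^\sharp(\p_t\beta_t)$ has the form $\pi_0^\sharp a_t$ with
$a_t(0)=0$, so its flow $F_t$ consists of twists. On each orbit,
\[ \p_tF_t^*(\omega+\sigma_t)
=F_t^*\dd\big(\iota(v_t)(\omega+\sigma_t)+\p_t\beta_t\big)=0.\]
Hence $F=F_1$ has the required property. If $s^*\beta=-\beta$, then both
$\pi_{\sigma_t}$ and $\p_t\beta_t$ change sign under $s$, and $v_t$ is invariant.
\end{proof}

\subsection{Stability of moment maps}
Let $H'\subset H$ be a closed connected subgroup, and $\tau\colon\h\to\h'$ the
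orthogonal projection. Denote by $\mf{z}'$ the center of $\h'$, and by
$L\subset\mf{z}'$ the kernel of the exponential map. A moment map tangent to
$\tau$ need not be equivalent to $\tau$, since one can add Casimir functions to
its central components. The corresponding result in \cite[\S3.5]{AM} assumes
these components to be linear. We need a more flexible criterion.

\begin{proposition}\label{prop:stable}
Let $\Upsilon\colon\h\to\h'$ be a Poisson map with $\Upsilon(0)=0$ and
$\dd_0\Upsilon=\tau$. Suppose that for each $\zeta\in L$, the function
$f=\ell_\zeta\circ\Upsilon$ satisfies:
\begin{enumerate}
\item[(i)] the time one flow of $v_f$ is the identity;
\item[(ii)] every adjoint orbit in $\h$ contains a point where $v_f=0$ and
$\Eul f=f$.
\end{enumerate}
Then there is a twist $F$ preserving $\pi_0$, with $\Upsilon\circ F=\tau$. If
$s$ preserves $\h'$ and commutes with $\Upsilon$, one can choose $F$ to commute
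with $s$.
\end{proposition}

\begin{proof}
The maps $\Upsilon_t=t^{-1}\Upsilon\circ m_t$ form an analytic family of Poisson
maps, with $\Upsilon_0=\tau$. For $\xi\in\h'$ put
$f_{\xi,t}=\ell_\xi\circ\Upsilon_t$ and $c_\xi=\p_tf_{\xi,t}$. The Hamiltonian
vector fields of the $f_{\xi,t}$ are tangent to the compact orbits, and define
an action of $\h'$ on $M=\R\times\h$ by complete vector fields $\xi_M$. For
$t\ne0$, the map $m_t$ intertwines the action at level $t$ with the action at
level $1$. By (i), the action therefore integrates to the compact group
\[ C=C_{ss}\times(\mf{z}'/L),\]
where $C_{ss}$ is simply connected with Lie algebra $[\h',\h']$. Differentiating
$\{f_{\xi,t},f_{\eta,t}\}=f_{[\xi,\eta],t}$ in $t$ gives
\begin{equation}\label{eq:cocycle}
\xi_M(c_\eta)-\eta_M(c_\xi)=c_{[\xi,\eta]}.
\end{equation}

We claim that for $\zeta\in L$, the average of $c_\zeta$ over the flow of
$\zeta_M$ is zero. With $f=f_{\zeta,1}$ we have
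$c_\zeta=t^{-2}(\Eul f-f)\circ m_t$ for $t\neq0$, so it is enough to consider
$t=1$. Since $\pi_0$ is linear, $[\Eul,v_f]=v_{\Eul f-f}$. The left side has
average zero over the periodic flow of $v_f$. Hence the average of $\Eul f-f$
has vanishing Hamiltonian vector field, and is constant on each adjoint orbit.
By (ii) the constant is zero, which proves the claim.

For $x\in M$, define a 1-form $\alpha_x$ on $C$ by
$\alpha_x(\xi_C)|_g=c_\xi(g.x)$, where $C$ acts on itself by left
multiplication. It is closed by \eqref{eq:cocycle}. Its periods vanish by the
claim, because $\pi_1(C)=L$. Let $\Gamma(\cdot,x)$ be its primitive with
$\Gamma(1,x)=0$. Then $\Gamma(gg',x)=\Gamma(g,g'.x)+\Gamma(g',x)$. Consequently
the function
\[ w(x)=-\int_C\Gamma(g,x)\,\dd g\]
satisfies $w(g.x)-w(x)=\Gamma(g,x)$, and so $\xi_M(w)=c_\xi$. Writing
$w_t=w(t,\cdot)$, this says that
\begin{equation}\label{eq:transport}
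v_{w_t}(\Upsilon_t)=-\p_t\Upsilon_t.
\end{equation}
The functions $c_\xi(t,\cdot)$ vanish to second order at $0\in\h$, and the
action fixes $0$. Hence $\dd w_t$ vanishes at $0$. The flow $F_t$ of $v_{w_t}$
thus consists of twists preserving $\pi_0$, and
$\Upsilon_t\circ F_t=\tau$ by \eqref{eq:transport}. Take $F=F_1$. In the
presence of $s$, Equation \eqref{eq:transport} also holds for
$\frac12(w_t-w_t\circ s)$, whose Hamiltonian vector field is $s$-invariant.
\end{proof}

\section{Ginzburg-Weinstein diffeomorphisms}\label{sec:GW}

\subsection{Poisson Lie groups}\label{subsec:PL}
We follow the conventions of \cite{AMW}. Let $G=K^\C$, with Iwasawa
decomposition $\g=\kk\oplus\an$, where $\an=\mf{a}\oplus\mf{n}$. Extend the
invariant inner product $B$ on $\kk$ to a complex bilinear form on $\g$. Both
summands are isotropic for $\langle\cdot,\cdot\rangle=2\on{Im}B$, which
therefore identifies $\an$ with the dual of $\kk$. The dual group is $K^*=AN$
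\cite{LW}. We identify it with $G/K$, so that $G$ acts on $K^*$, and $K^*$ acts
on itself by left multiplication. Let $\theta$ be the right-invariant
Maurer-Cartan form of $K^*$, and put $\theta_\xi=\langle\theta,\xi\rangle$ for
$\xi\in\kk$. The Poisson structure of $K^*$ is given by
\[ \pi^\sharp\theta_\xi=\xi_{K^*}.\]
The formula $E(\nu)=\exp(i\nu/2)K$ defines a $K$-equivariant diffeomorphism
$E\colon\kk\to K^*$.

A \emph{real structure} is an anti-holomorphic involutive automorphism $s_G$ of
$G$ which preserves $K$, $K^*$ and $B|_\kk$. We write $s$ for its restriction to
$K^*$, and also for the involution $-\dd s_G$ of $\kk$. Both are anti-Poisson,
and $E\circ s=s\circ E$.

\begin{theorem}[{\cite[Proposition 3.1 and \S3.3]{AMW}}]\label{th:amw}
There is a real-analytic 1-form $\beta$ on $\kk$, vanishing at $0$, such that
\begin{equation}\label{eq:amw}
E^*\theta_\xi=\dd\ell_\xi+\iota(\xi_\kk)\dd\beta,\qquad\xi\in\kk.
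\end{equation}
It satisfies $s^*\beta=-\beta$ for every real structure.
\end{theorem}

Analyticity and vanishing at $0$ are clear from the formula in \cite{AMW}, which
obtains $\beta$ by applying the standard homotopy operator to the pull-back
under $E$ of a left-invariant 2-form on $K^*$.

\subsection{Coisotropic subgroups}\label{subsec:coiso}
Let $H\subset K$ be a closed connected coisotropic subgroup, with annihilator
$\h^\perp\subset\an$. Examples are the connected Poisson Lie subgroups and,
after conjugation, the symmetric subgroups \cite{FL}. Let $\m$ be the orthogonal
complement of $\h$ in $\kk$. By \eqref{eq:amw} at the origin,
$\dd_0E(\m)=\h^\perp$.

Since $K^*$ is solvable and simply connected, the connected subgroup $H^\perp$
is closed, and $Q_H$ is simply connected. Let $q\colon K^*\to Q_H$ be the
projection, and $e_H=q\circ E|_\h$.

The subspace $\mf{l}=\h\oplus\h^\perp$ is a subalgebra of $\g$. Indeed, $\mf{l}$
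is maximal isotropic, and the alternating form $\langle[x,y],z\rangle$ vanishes
on $\mf{l}$ whenever two of its arguments lie in the same summand.

For symmetric subgroups, the next result amounts to a decomposition theorem of
Mostow \cite{Mo}.

\begin{proposition}\label{prop:slice}
The map $e_H\colon\h\to Q_H$ is a diffeomorphism.
\end{proposition}

\begin{proof}
We first show that $E(\h)$ is transverse to the fibers of $q$. Let $\nu\in\h$
and $g=\exp(i\nu/2)$. The tangent space to $E(\h)$ at $gK$ is contained in the
image of $\h^\C$ under the infinitesimal action, and the stabilizer algebra of
$gK$ is $\Ad_g\kk$. As the dimensions are complementary, it suffices to show
\[ \h^\perp\cap(\h^\C+\Ad_g\kk)=0.\]
Let $z=x+iy$ lie in this intersection, with $x,y\in\kk$. Since $z$ annihilates
$\h$, we have $y\in\m$. On $\an$ the form $B$ is real and negative
semi-definite, hence $|x|\le|y|$. Now $\Ad_g$ preserves $\h^\C$ and $\m^\C$. The
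$\m^\C$-component $x_\m+iy$ of $z$ is therefore equal to $\Ad_gw$ for some
$w\in\m$. By invariance of $B$,
\[ |w|^2=\on{Re}B(x_\m+iy,\,x_\m+iy)=|x_\m|^2-|y|^2\le0.\]
Thus $w=0$, so $y=0$ and $x=0$. This shows that $e_H$ is a local
diffeomorphism.

Give $G/K$ the $G$-invariant Riemannian metric defined by $B$. The group
$H^\perp$ acts freely and properly by isometries, so $q$ is a Riemannian
submersion for a unique metric on $Q_H$. For $\nu\in\h$, the geodesic
$t\mapsto E(t\nu)$ is orthogonal to the fiber of $q$ at $t=0$. It is therefore
horizontal, and projects to a geodesic. Hence $e_H$ is the Riemannian
exponential map of $Q_H$ at $q(1)$, and $Q_H$ is complete. An exponential map
of a complete manifold with no critical points is a covering
\cite[Chapter VIII, Theorem 8.1]{KN}. Since $Q_H$ is simply connected, $e_H$ is
a diffeomorphism.
\end{proof}

Put $\Phi_H=e_H^{-1}\circ q\colon K^*\to\h$. By the Proposition, each
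$x\in K^*$ has a unique factorization
\begin{equation}\label{eq:factor}
x=b\,E(\nu),\qquad b\in H^\perp,\quad\nu=\Phi_H(x)\in\h.
\end{equation}
The map $\Phi_H$ need not be equivariant for the given action of $H$ on $K^*$,
so we introduce a different action. For $b\in H^\perp$ and $h\in H$, define
$b^h\in K^*$ by $Kb^h=Kbh^{-1}$. Then $b^h\in H^\perp$. Indeed, the
right-trivialized velocity of $b^{\exp(-u\xi)}$ at $u=0$ is the $\an$-component
of $\Ad_b\xi$. This lies in $\h^\perp$, since $\Ad_b\xi\in\mf{l}$ for
$\xi\in\h$. So the connected group $H$ preserves the closed submanifold
$H^\perp\subset K\backslash G$. We obtain an action of $H$ on $K^*$,
\begin{equation}\label{eq:star}
h\star\big(b\,E(\nu)\big)=b^h\,E(\Ad_h\nu),
\end{equation}
for which $\Phi_H$ is equivariant.

Let $\sigma$ be the pull-back of $\dd\beta$ to $\h$, and define
$\alpha_\xi=\Phi_H^*(\dd\ell_\xi+\iota(\xi_\h)\sigma)$ for $\xi\in\h$. Let
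$\on{pr}_\kk$ denote the projection along $\an$.

\begin{proposition}\label{prop:gauge}
At the point \eqref{eq:factor} we have
$\alpha_\xi=\theta_{\on{pr}_\kk\Ad_b\xi}$. The vector fields
$\pi^\sharp\alpha_\xi$ are the generating vector fields of the action
\eqref{eq:star}. The form $\sigma$ satisfies the hypothesis of Proposition
\ref{prop:moser}, and $\Phi_H\colon K^*\to(\h,\pi_\sigma)$ is a Poisson map.
\end{proposition}

\begin{proof}
The fibers of $q$ are tangent to the right-invariant vector fields of
$\h^\perp$. Their conormal bundle thus has the $\theta_\xi$, $\xi\in\h$, as a
frame. By \eqref{eq:amw}, $\theta_\xi$ and $\alpha_\xi$ have the same pull-back
to the transversal $E(\h)$, so they agree at all points of $E(\h)$. In
particular, the forms $\dd\ell_\xi+\iota(\xi_\h)\sigma$ give a frame for
$T^*\h$. Since $\alpha_\xi$ is invariant under left translation by $H^\perp$,
its value at $bE(\nu)$ is
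$\langle\theta,\Ad_b\xi\rangle=\theta_{\on{pr}_\kk\Ad_b\xi}$.

Next, write $b^h=kbh^{-1}$ with $k\in K$. Then $h\star x=k.x$ for $x=bE(\nu)$.
For $h=\exp(-u\xi)$, the derivative of $k$ at $u=0$ is
$-\on{pr}_\kk\Ad_b\xi$. The generating vector field of $\xi$ for
\eqref{eq:star} therefore has the value
$(\on{pr}_\kk\Ad_b\xi)_{K^*}(x)=\pi^\sharp\alpha_\xi$ at $x$. By equivariance,
$\Phi_H$ takes this vector to $\xi_\h(\nu)$. In view of \eqref{eq:gauge}, this
means that $\Phi_H$ is Poisson.
\end{proof}

Thus $e_H$ identifies $\pi_\sigma$ with the quotient Poisson structure on
$Q_H$. Proposition \ref{prop:moser} now provides a twist $F$ for which
\begin{equation}\label{eq:lin}
e_H\circ F\colon(\h,\pi_0)\to Q_H
\end{equation}
is a Poisson diffeomorphism. A real structure preserving $H$ also preserves
$H^\perp$. It then descends to $Q_H$, and we may take \eqref{eq:lin} to commute
with it.

\subsection{Functorial properties}
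In order to apply Proposition \ref{prop:stable}, we have to understand the
central components of $\Phi_H$.

\begin{lemma}\label{lem:central}
Let $\zeta$ be in the center of $\h$, and $f_\zeta=\ell_\zeta\circ\Phi_H$.
\begin{enumerate}
\item[(a)] The Hamiltonian flow of $f_\zeta$ is $x\mapsto\exp(-u\zeta)\star x$.
\item[(b)] If $\nu\in\kk$ commutes with $\zeta$, then $E(\nu)$ is a fixed point
of this flow, and $f_\zeta(E(\nu))=B(\nu,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\zeta_\h=0$, we have $\dd f_\zeta=\alpha_\zeta$, and (a) follows from
Proposition \ref{prop:gauge}.

For (b), factor $E(t\nu)=b_tE(\nu_t)$ as in \eqref{eq:factor}. The vector field
$\zeta_{K^*}$ vanishes at $E(t\nu)$. Hence the element
$\zeta_t=\Ad_{b_t^{-1}}\zeta$ of $\mf{l}=\h\oplus\h^\perp$ acts trivially at
$E(\nu_t)$. Its $\h$-component gives a vector tangent to $E(\h)$, and its
$\h^\perp$-component a vector tangent to the fiber of $q$. By transversality,
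and since $H^\perp$ acts freely, it follows that $\zeta_t\in\h$.

In a faithful representation of $G$, all $\zeta_t$ have the same eigenvalues.
A maximal abelian subalgebra of $\h$ contains only finitely many elements with
these eigenvalues. So the path $\zeta_t$ lies in a finite union of adjoint
$H$-orbits. It starts in the orbit $\{\zeta\}$, and is therefore constant.

Thus $\Ad_{b_t}\zeta=\zeta$, and Proposition \ref{prop:gauge} shows that
$\dd f_\zeta=\theta_\zeta$ at $E(t\nu)$. The Hamiltonian vector field at this
point is then $\zeta_{K^*}=0$. Since $\zeta_\kk$ vanishes at $t\nu$, Equation
\eqref{eq:amw} gives $\p_tf_\zeta(E(t\nu))=B(\nu,\zeta)$. Integrate from $0$ to
$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chain}, parts (a) and (c)]
Take $\gamma_1$ from \eqref{eq:lin}. For the induction step, let $H'\subset H$
be consecutive members of the chain, and suppose $\gamma'=e_{H'}\circ F'$ has
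been constructed, with $F'$ a twist. Let $\gamma=e_H\circ F$ be as in
\eqref{eq:lin}. Since $H^\perp\subset H'^\perp$, there is a projection
$p\colon Q_H\to Q_{H'}$, and it is Poisson. Consider the Poisson map
\[ \Upsilon=\gamma'^{-1}\circ p\circ\gamma
=F'^{-1}\circ\Phi_{H'}\circ E\circ F\colon\ \h\to\h'.\]
The differential of $\Phi_{H'}\circ E$ at $0$ is the identity on $\h'$, and is
zero on its orthogonal complement. Hence $\dd_0\Upsilon=\tau$.

We verify conditions (i) and (ii) of Proposition \ref{prop:stable}. Let
$\zeta\in L$ and $f=\ell_\zeta\circ\Upsilon$. The twist $F'$ preserves
$\ell_\zeta$. The pull-back of $f$ under the surjective Poisson map
$\gamma^{-1}\circ q\colon K^*\to\h$ is therefore the function $f_\zeta$ of
Lemma \ref{lem:central}, for the subgroup $H'$. Part (a) of that Lemma gives
(i).

Now let $\mathcal{O}\subset\h$ be an adjoint orbit. It meets a maximal abelian
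subalgebra containing $\zeta$, so we can pick $\nu\in\mathcal{O}$ commuting with
$\zeta$. The curve $\nu(t)=F^{-1}(t\nu)$ is the image of $E(t\nu)$ under
$\gamma^{-1}\circ q$. By part (b) of the Lemma, $v_f$ vanishes along this curve,
and $f(\nu(t))=tB(\nu,\zeta)$. Since $\nu(t)/t\in\mathcal{O}$ for $t>0$, the
vector $\dot\nu(1)-\nu(1)$ is tangent to $\mathcal{O}$. It is annihilated by
$\dd f$, because $v_f=0$ at $\nu(1)$. Hence
\[ (\Eul f)(\nu(1))=\dd f(\dot\nu(1))=B(\nu,\zeta)=f(\nu(1)),\]
which is (ii).

Proposition \ref{prop:stable} gives a Poisson twist $F''$ with
$\Upsilon\circ F''=\tau$. Then $\gamma\circ F''$ is a Poisson diffeomorphism of
the required form, and $p\circ\gamma\circ F''=\gamma'\circ\tau$. If a real
structure preserves the chain, all of these maps can be taken to commute with
it.
\end{proof}

\begin{remark}\label{rem:nested}
Two coisotropic subgroups that are not nested cannot in general be linearized
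simultaneously. Take $K=\SO(3)$, with the coordinates of the Example in Section
\ref{sec:intro}. Consider $\SO(2)$, and the maximal torus whose annihilator is
$\mf{n}$. A diffeomorphism $\gamma$ as in Theorem \ref{th:chain}, compatible
with both, would satisfy $v/y=\sinh x_2$ and $y=e^{x_3}$. It would also take $x$
to a point at distance $|x|$ from $(0,0,1)$. Thus
\[ 2\cosh|x|=\frac{u^2+v^2+y^2+1}{y}\ge e^{x_3}\cosh^2x_2,\]
which fails at $x=(0,a,a)$ for large $a$.
\end{remark}

\section{Gelfand-Zeitlin systems}

\subsection{Thimm actions}\label{subsec:thimm}
For a coisotropic subgroup $H\subset K$, choose a maximal torus $T_H$ and a
closed Weyl chamber in its Lie algebra. Let $\chi_H$ be the map taking
$\nu\in\h$ to the point of the chamber conjugate to it, and let
$\tau_H\colon\kk\to\h$ be the orthogonal projection. The \emph{linear} and
\emph{nonlinear Thimm maps} are
\[ \lambda_H=\chi_H\circ\tau_H\quad\text{on }\kk,\qquad
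\mu_H=\chi_H\circ\Phi_H\quad\text{on }K^*.\]
The Thimm maps of a chain are the collections of these maps for its members.
Over the open chamber, $\lambda_H$ generates the action of $T_H$ given by
$t\bullet X=\Ad_{gtg^{-1}}X$, where $g\in H$ satisfies
$\tau_H(X)=\Ad_g\lambda_H(X)$ \cite{Th,GS}. There is a similar formula on
$K^*$.

\begin{lemma}\label{lem:thimm}
Over the open chamber, $\mu_H$ generates the action of $T_H$ given by
\[ t\bullet x=(gtg^{-1})\star x,\]
where $g\in H$ satisfies $\Phi_H(x)=\Ad_g\mu_H(x)$.
\end{lemma}

\begin{proof}
Let $\xi$ be in the Lie algebra of $T_H$, and put $\eta=\Ad_g\xi$. At the point
$\nu=\Phi_H(x)$ we have $\dd(\ell_\xi\circ\chi_H)=\dd\ell_\eta$ and $\eta_\h=0$.
Hence $\dd(\ell_\xi\circ\mu_H)=\alpha_\eta$ along the fiber $\Phi_H^{-1}(\nu)$.
By Proposition \ref{prop:gauge}, the Hamiltonian flow through $x$ is
$\exp(-u\eta)\star x$, which stays in this fiber.
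\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chain}, part (b)]
By part (a), $\Phi_{H_j}\circ\gamma_m$ is the composition of $\tau_{H_j}$ with a
twist of $\h_j$. Hence $\mu_{H_j}\circ\gamma_m=\lambda_{H_j}$. Being a Poisson
diffeomorphism, $\gamma_m$ also intertwines the Hamiltonian flows of these maps.
\end{proof}

\subsection{The $\SO(n)$ Gelfand-Zeitlin system}
Let $K=\SO(n)$ and $B(X,Y)=-\frac12\on{tr}(XY)$, with $K^*$ as in Section
\ref{sec:intro}. Embed $\SO(k)$ as the upper left corner, and use the normal
forms as Weyl chambers. The linear Thimm map of the chain
$\SO(2)\subset\cdots\subset\SO(n)$ is then $\lambda$.

\begin{proposition}\label{prop:so}
Each $\SO(k)$ is coisotropic in $\SO(n)$, and its nonlinear Thimm map is the map
$\mu^{(k)}$ defined by \eqref{eq:Mk}.
\end{proposition}

\begin{proof}
Fix $k$ with $n-k$ even. We treat $\SO(k)$ and, if $k\ge3$, also $\SO(k-1)$.

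The corner $b^{(k)}$ of $b\in K^*$ is its middle $k\times k$ block in the
basis $f_n,\ldots,\ol{f}_n$. Hence $b\mapsto b^{(k)}$ is a homomorphism onto
$\SO(k)^*$, and it restricts to the identity on the subgroup
$\SO(k)^*\subset K^*$. Let $\an_k$ be the Lie algebra of $\SO(k)^*$. For
$z\in\an$ and $\xi\in\so(k)$, the pairing $\langle z,\xi\rangle$ depends only on
$z^{(k)}\in\an_k$. It follows that $\SO(k)^\perp$ is the kernel of the
homomorphism, and that $\SO(k)$ is a Poisson Lie subgroup. Taking corners in
\eqref{eq:factor} gives $P_k=\exp(i\Phi_{\SO(k)}(b))$. Since
\begin{equation}\label{eq:block}
\exp(iyJ)=\cosh y+iJ\sinh y,
\end{equation}
the claim for $\SO(k)$ follows.

For $\SO(k-1)$, let $d=\diag(1,\ldots,1,-1)$, of size $k$, and consider the real
form
\[ G_0=\{l\in\SO(k,\C)\,|\ d\,\ol{l}\,d=l\}\cong\SO(k-1,1).\]
Write $x\wedge y=xy^T-yx^T$. The Lie algebra
$\g_0=\so(k-1)\oplus i(\R^{k-1}\wedge e_k)$ annihilates $\so(k-1)$. The elements
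\[ i\,e_{k-1}\wedge e_k,\qquad i\,f_k\wedge w\quad(w\in\R^{k-2})\]
lie in $\g_0$. They also lie in $\an_k$: in the basis $f_k,\ldots,\ol{f}_k$ the
first is $\diag(1,0,\ldots,0,-1)$, and the others are strictly upper triangular.
They span a space of dimension $k-1=\dim\so(k)-\dim\so(k-1)$. The annihilator
of $\so(k-1)$ in $\an_k$ is therefore the subalgebra $\g_0\cap\an_k$. Its
annihilator in $\an$ is the preimage of this subalgebra, so $\SO(k-1)$ is
coisotropic.

Let $Y=\Phi_{\SO(k-1)}(b)$. Taking $k\times k$ corners in \eqref{eq:factor}, we
find
\[ P_{k-1}=l\,\exp(iY)\,l^*,\]
with $l$ in the identity component of $G_0$, and $Y$ viewed as an element of
$\so(k)$. Since $l^*d=d\,l^{-1}$,
\begin{equation}\label{eq:conj}
M_{k-1}=l\,\big(\exp(iY)\,d\big)\,l^{-1}.
\end{equation}
The spectrum of $M_{k-1}$ thus consists of $-1$ and the spectrum of the
$(k-1)\times(k-1)$ matrix $\exp(iY)$. This identifies $\mu^{(k-1)}$ with the
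normal form of $Y$, except for the sign of the last entry when $k-1$ is even.

To find this sign, subtract from \eqref{eq:conj} its transpose, use
$l^{-1}=l^T$, and pass to the $(k-1)\times(k-1)$ corner. The result is
\[ \on{Im}P_{k-1}^{(k-1)}=l'\,\on{Im}\big(\exp(iY)\big)\,l'^T,
\qquad l'=l^{(k-1)}.\]
The matrix $l'$ is real, and the first $k-1$ entries in the last row of $l$ are
imaginary. Hence $l^Tl=I$ gives $l'^Tl'\ge I$. So $\det l'$ does not vanish on
$G_0$, and is positive on the identity component. By \eqref{eq:block}, the
Pfaffian of the left side has the sign of $\prod_j\sinh y_j$, where the $y_j$
are the normal form parameters of $Y$. This is the sign of the last $y_j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:system} and \ref{th:main}]
The map $g\mapsto D\ol{g}D$ preserves $\SO(n)$ and each $\SO(k)$, and
$D\ol{f}_k=\pm f_k$. It is thus a real structure preserving the chain, and it
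induces the involutions $s$ of Section \ref{sec:intro}. By Proposition
\ref{prop:so}, Theorem \ref{th:chain} yields a real-analytic Poisson
diffeomorphism $\gamma$ satisfying (a), (b), (c). It is the composition of $E$
with a twist, so it satisfies (d) as well. Theorem \ref{th:system} now follows
by transporting Proposition \ref{prop:fibers} along $\gamma$.

If $\gamma'$ is another continuous map with (a)--(d), then Lemma
\ref{lem:unique} applies to $\gamma^{-1}\circ\gamma'$, and shows
$\gamma'=\gamma$. For a Poisson diffeomorphism, (b) is a consequence of (a).
Finally, for even $n-k$ the map $b\mapsto b^{(k)}$ identifies $Q_{\SO(k)}$ with
the Poisson manifold $\SO(k)^*$. The map $\so(k)\to\SO(k)^*$ in the diagram of
Theorem \ref{th:chain} is a Poisson diffeomorphism satisfying (a), (c), (d). By
uniqueness it is the map $\gamma$ for $\SO(k)$, which proves
$\gamma(X)^{(k)}=\gamma(X^{(k)})$.
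\end{proof}

\subsection{The symplectic groups}
The linear Thimm map $\Lambda$ of the chain \eqref{eq:spchain} consists of the
$i$-components of the diagonal entries of $X$, and of the numbers
$\lambda_1^{(k)}\ge\cdots\ge\lambda_k^{(k)}\ge0$ for which $X^{(k)}$ is
conjugate to $\diag(i\lambda^{(k)}_j)$. Realize $\Sp(n)^*$ by upper triangular
complex $2n\times2n$ matrices, so that the groups \eqref{eq:spchain} are block
diagonal. For such a group $H$, the subgroup $H^\perp$ is the unipotent radical
of the corresponding parabolic subgroup, and $E(\Phi_H(b))$ is the block
diagonal part $b_H$ of $b$. The components of the nonlinear Thimm map are thus
logarithms of eigenvalues of the blocks of $b_Hb_H^*$. In particular,
\emph{their exponentials are semi-algebraic functions on $\Sp(n)^*$}.

We will use standard facts on semi-algebraic sets \cite{BCR}: they admit cell
decompositions with $C^1$ cells, and sets defined from them by first-order
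formulas are again semi-algebraic.

\begin{proof}[Proof of Theorem \ref{th:sp}]
Suppose that $F$ and $\varphi$ exist. We construct four values of $\Theta$ that
collide as a parameter $t$ tends to $0$. The shape of the limiting configuration
is unchanged by $\varphi$, and will turn out not to be semi-algebraic in the
nonlinear variables.

\emph{Step 1: Four special points.} For $\rho>2$ and $0<t<\frac12$, let
$Z=Z(\rho,t)$ be the fiber of $\Lambda$ on which
\[ \lambda^{(1)}=\rho-t,\quad\lambda^{(2)}=(\rho-t,1-t),\quad
\lambda^{(k)}=(\rho,1,t,0,\ldots,0)\quad(k\ge3),\]
and the diagonal entries have $i$-components $\rho-t,1-t,0,\ldots,0$. The sum
$\sum_j(\lambda^{(k)}_j)^2$ equals the sum of the squared norms of the entries
of $X^{(k)}$. Hence every $X\in Z$ lies in $\mf{sp}(3)$, and has
$X^{(2)}=i\diag(\rho-t,1-t)$. All components of $\Theta$ are therefore constant
on $Z$, apart from $f_{3,1}$ and $f_{3,2}$.

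For $\eps=(\eps_1,\eps_2)\in\{\pm1\}^2$, put
\[ (x_1,x_2)=(\eps_1(\rho-t),\ \eps_2(1-t)),\qquad
(y_1,y_2,y_3)=(\eps_1\rho,\ \eps_2,\ t).\]
For each $\eps$, these two sets of numbers interlace strictly. So there is a
unique real symmetric matrix $Y_\eps$ with eigenvalues $y_1,y_2,y_3$, with
corner $\diag(x_1,x_2)$, and with positive entries in the positions $(1,3)$ and
$(2,3)$. Choose unit quaternions $q_1,q_2,q_3$, depending only on $\eps$, which
conjugate $\eps_1i,\eps_2i,i$ to $i,i,j$ respectively. Conjugating $iY_\eps$ by
$\diag(q_1,q_2,q_3)$, we obtain a point $X_\eps\in Z$. It depends continuously
on $(\rho,t)$, and tends to $X_0=i\diag(\rho,1,0,\ldots,0)$ as $t\to0$. The
functions $c_{k,m}$ and $f_{k,m}$ are invariant under this conjugation.

If $Y$ is a complex Hermitian $3\times3$ matrix with distinct eigenvalues $y_l$,
and $Y^{(2)}$ has eigenvalues $x_1,x_2$, then
\begin{equation}\label{eq:p}
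f_{3,m}(iY)=(-1)^m\sum_{l=1}^3y_l^{2m}p_l,\qquad
p_l=\frac{(y_l-x_1)(y_l-x_2)}{\prod_{r\ne l}(y_l-y_r)}.
\end{equation}
Here the $p_l$ are the residues of the $(3,3)$ entry of $(z-Y)^{-1}$, and their
sum is $1$.

Call a point $X$ of a set $Z$ \emph{stationary} for a map $\Theta$ if
$\Theta(X')-\Theta(X)=o(|X'-X|)$ as $X'\to X$ within $Z$. We claim that $X_\eps$
is stationary. At $Y_\eps$ the numbers $y_l^2$ are distinct and nonzero, and so
are the $x_l^2$. By \eqref{eq:p}, near $iY_\eps$ the restriction of $f_{3,m}$ to
$\mf{u}(3)$ is therefore a smooth function $g_m(c)$ of
$c=(c_{2,1},c_{2,2},c_{3,1},c_{3,2},c_{3,3})$. The function $f_{3,m}-g_m(c)$ on
$\mf{sp}(3)$ is invariant under conjugation by the circle $\{e^{iu}I\}$, and it
vanishes on the fixed point set $\mf{u}(3)$ near $iY_\eps$. Its differential is
thus zero at $iY_\eps$, and hence also at $X_\eps$. As $c$ is constant on $Z$,
the claim follows.

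\emph{Step 2: Semi-algebraicity.} The sets $\gamma(Z(\rho,t))$ are fibers of the
nonlinear Thimm map. They form a semi-algebraic family with parameters
$(e^\rho,e^t)$. Let $S$ be the set of triples $(e^\rho,e^t,F(x))$, where $x$ is a
point of $\gamma(Z(\rho,t))$ that is stationary for $F$. This set is
semi-algebraic. It is finite over each parameter value, because the stationary
points form finitely many connected $C^1$ cells, and $F$ has zero derivative
along each of them. By Step 1, and since $F\circ\gamma=\varphi\circ\Theta$, the
function
\[ F_\eps=F(\gamma(X_\eps))=\varphi(\Theta(X_\eps))\]
gives a continuous section of $S$. Decompose the parameter domain into finitely
many connected cells, over each of which $S$ is a finite disjoint union of
graphs of continuous semi-algebraic maps. On each cell $F_\eps$ coincides with
one of these maps. Hence $F_\eps$ is a semi-algebraic function of
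$(e^\rho,e^t)$.

\emph{Step 3: The limit $t\to0$.} Put $\eta=\eps_1\eps_2$ and
$\Delta=\rho^2-1$. For the matrix $Y_\eps$, Equation \eqref{eq:p} gives
\begin{align*}
p_1&=\frac{t\,(\rho-\eta+\eta t)}{(\rho-\eta)(\rho-\eps_1t)}
=\frac{t}{\rho}+t^2\Big(\frac1{\rho\Delta}+\frac{\eta}{\Delta}
+\frac{\eps_1}{\rho^2}\Big)+O(t^3),\\
p_2&=\frac{t\,(1-\eta\rho+\eta t)}{(1-\eta\rho)(1-\eps_2t)}
=t+t^2\Big(-\frac{\rho}{\Delta}-\frac{\eta}{\Delta}+\eps_2\Big)+O(t^3).
\end{align*}
The pair $(f_{3,1},f_{3,2})$ is an affine function of $(p_1,p_2)$, with
coefficients independent of $\eps$. As $t\to0$, its linear part tends to
$\left(\begin{smallmatrix}-\rho^2&-1\\ \rho^4&1\end{smallmatrix}\right)$, which
is invertible. Since $\varphi$ is $C^1$ and its differential at $\Theta(X_0)$ is
injective, there is an injective linear map $A\colon\R^2\to\R^N$, depending on
$\rho$, with
\[ F_\eps-F_{\eps'}=t^2A(V_\eps-V_{\eps'})+o(t^2),\qquad
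V_\eps=\Big(\frac{\eta}{\Delta}+\frac{\eps_1}{\rho^2},\
-\frac{\eta}{\Delta}+\eps_2\Big).\]
Let $u_1,u_2,u_3$ be the limits, as $t\to0$, of
\[ \frac{1}{4(e^t-1)^2}\sum_\eps w(\eps)F_\eps\]
for $w=\eps_1,\ \eps_2,\ \eta$ respectively. By Step 2, they are semi-algebraic
functions of $e^\rho$. On the other hand,
\[ u_1=A(\rho^{-2},0),\qquad u_2=A(0,1),\qquad u_3=\Delta^{-1}A(1,-1).\]
Thus $u_1,u_2$ are linearly independent, and
$u_3=\rho^2\Delta^{-1}u_1-\Delta^{-1}u_2$. It follows that $\Delta=\rho^2-1$ is a
semi-algebraic function of $e^\rho$ for $\rho>2$. This is a contradiction, since
the logarithm is not semi-algebraic on any interval.
\end{proof}

\end{document}
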